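# The largest transformation semigroups in a pseudovariety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Paulista's conjecture describing the largest commutative subsemigroups of the full transformation monoid $T_n$, and its analogue for partial transformations. We then solve the corresponding problem asymptotically for every semigroup identity, and more generally for every pseudovariety that omits some finite group. The maximum order is either at most exponential, or $\big((1+o(1))\,n/(e\log\cdots\log n)\big)^n$ with an explicit number of logarithms, or $n!\,e^{o(n)}$. In particular, the largest aperiodic subsemigroup of $T_n$ has order $n!\,e^{o(n)}$. Finally, we show that the threshold at which a subsemigroup of $T_n$ must involve every fixed finite semigroup is $(1.298\ldots+o(1))^n\,n!$.

## 1. Introduction

Let $T_n$ be the monoid of all maps of $X=\{1,\dots,n\}$ to itself, acting on the right. A *pseudovariety* is a class of finite semigroups closed under subsemigroups, quotients and finite direct products. For a pseudovariety $\mathbf V$, put
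$$\operatorname{ex}(n,\mathbf V)=\max\{|S|: S\le T_n,\ S\in\mathbf V\}.$$

### Previous results

This function has been studied one class at a time. Write $\xi(n)=\max_{1\le t\le n}t^{n-t}$.

* For nilpotent semigroups the maximum is $(n-1)!$ (Biggs, Rankin and Reis [2]). For null semigroups it is $\xi(n)$ (Cameron et al. [6]).
* Gray and Mitchell [7] treated left zero, right zero and completely simple semigroups. Brzozowski and Li [3] treated $\mathcal R$-trivial and $\mathcal J$-trivial semigroups. Iván and Nagy-György [10] bounded definite semigroups.
* Cain, Malheiro and Paulista [5] obtained $\xi(n)$ for commutative nilpotent semigroups. Paulista [12] treated commutative semigroups that have one idempotent or consist of idempotents. For all commutative semigroups she proved that the maximum is $2^{n-1}$ when $n\le6$, and conjectured that it is $\xi(n)+1$ when $n\ge7$.
* A semigroup is *aperiodic* if its subgroups are trivial. The largest known aperiodic subsemigroups of $T_n$ are due to Brzozowski and Szykuła [4] and have more than $n!$ elements. The only general upper bound we know of is the number of aperiodic maps, $(n+1)^{n-1}=n!\,e^{n+o(n)}$.

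### New results

For $z\in Y\subseteq X$, let $N(Y,z)=\{f\in T_n: Xf\subseteq Y,\ Yf=\{z\}\}$. This is a null semigroup of order $|Y|^{n-|Y|}$.

**Theorem A.** *For $n\ge7$, the maximum order of a commutative subsemigroup of $T_n$ is $\xi(n)+1$. It is attained exactly by the semigroups $N(Y,z)\cup\{1\}$ with $|Y|^{n-|Y|}=\xi(n)$.*

*For $n\ge6$, the maximum order of a commutative semigroup of partial transformations of $X$ is $\xi(n+1)+1$. It is attained exactly by the semigroups*
$$\{f:\operatorname{dom}f\cap B=\emptyset,\ \operatorname{im}f\subseteq B\}\cup\{1\},\qquad (|B|+1)^{n-|B|}=\xi(n+1).$$

The commuting graphs of the full and partial transformation monoids therefore have clique numbers $\xi(n)$ and $\xi(n+1)-1$ in these ranges. This settles all four open problems of [12].

Our main result treats general classes. Let $\mathbf N_k$ be the pseudovariety defined by $x_1\cdots x_k=y_1\cdots y_k$, and $\mathbf K_k$ the one defined by $x_1\cdots x_ky=x_1\cdots x_k$. Define the *depth* of $\mathbf V$ as
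$$\sup\{j\ge1:\ \mathbf N_{j+1}\subseteq\mathbf V\ \text{ or }\ \mathbf K_j\subseteq\mathbf V\},$$
with $\sup\emptyset=0$. Since $\mathbf N_j\subseteq\mathbf K_j\cap\mathbf N_{j+1}$, the depth is infinite exactly when $\mathbf V$ contains all finite nilpotent semigroups. Let $\log^{(d)}$ denote the $d$-fold iterated natural logarithm.

**Theorem B.** *Let $\mathbf V$ be a pseudovariety that omits some finite group, and let $d$ be its depth.*

1. *If $d=0$, then $\operatorname{ex}(n,\mathbf V)\le e^{O(n)}$.*
2. *If $1\le d<\infty$, then*
$$\operatorname{ex}(n,\mathbf V)=\left(\frac{(1+o(1))\,n}{e\log^{(d)}n}\right)^n.$$
3. *If $d=\infty$, then $(n-1)!\le\operatorname{ex}(n,\mathbf V)\le n!\exp(n^{1-\delta})$ for some $\delta>0$ and all large $n$.*

This covers every nontrivial identity $u=v$, because free groups are residually finite. Such an identity holds in $\mathbf N_k$ exactly when $|u|,|v|\ge k$. It holds in $\mathbf K_k$ exactly when $u$ and $v$ have a common prefix of length $k$. So if $|u|\le|v|$, the class it defines has depth $|u|$ when $u$ is a prefix of $v$, and depth $|u|-1$ otherwise. For example, $xy=yx$ and $x=x^2$ have depth 1, $xyz=zyx$ has depth 2, and $xyzw=xzyw$ has depth 3.

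Part 3 comes from a structural theorem. Say that $S$ *induces* a map $B\to B$ if that map is the restriction of an element of $S$. Put
$$h(a)=2\log(1+a)+\frac1{1+a}-\frac{(1+a+a^2)\log(1+a+a^2)}{a+a^2},\qquad \beta=\max_{a>0}e^{h(a)}.$$
The function $h$ tends to $0$ at $0$ and at $\infty$, and $h(1)>0$. So the maximum exists and $\beta>1$. Numerically, $\beta\approx1.298$.

**Theorem C.** *Fix $m\ge2$ and $\varepsilon>0$. Let $n$ be sufficiently large and $S\le T_n$.*

1. *If $|S|>n!\exp(n^{1-1/(20m^2)})$, then $S$ induces every permutation of some $m$-element set.*
2. *If $|S|>(\beta+\varepsilon)^n\,n!$, then $S$ induces every self-map of some $m$-element set.*

*Every pseudovariety other than the class of all finite semigroups has $\operatorname{ex}(n,\mathbf V)\le(\beta+o(1))^n\,n!$, and equality holds for some such pseudovariety.*

**Corollary D.** *For large $n$, the largest aperiodic subsemigroup of $T_n$ has order between $n!$ and $n!\exp(n^{79/80})$.*

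The upper bound is Theorem C(1) with $m=2$. The lower bound is the known example of all maps with $xf\le x$. In the terminology of [3, 4], the syntactic complexity of star-free languages is thus $n!\,e^{o(n)}$.

For individual proper pseudovarieties containing all finite groups, we determine only the sharp range, from $n!$ to $(\beta+o(1))^n n!$.

### External tools

We use two published results.

**The group bound** (Babai, Cameron and Pálfy [1]; see also [11]). *Let $C\ge6$ be an integer. A permutation group of degree $t$ with no alternating composition factor of degree greater than $C$ has order at most $C^{t-1}$.*

**Hoffman's circulation theorem** [8]. *Let $0\le\eta\le1$. Suppose that, for every vertex set $A$ of a finite digraph, the number of arcs leaving $A$ is at least $\eta$ times the number entering $A$. Then the arcs can be given weights in $[\eta,1]$ so that in-weight equals out-weight at every vertex.* We call such a weighting a *circulation*.

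## 2. Commutative semigroups

Let $n\ge7$, so that $\xi(n)\ge3^{n-3}>2^{n-1}$. Let $S\le T_n$ be commutative, with $1\in S$ and $|S|\ge\xi(n)+1$. Since the identity can always be adjoined, it suffices to show that $S=N(Y,z)\cup\{1\}$ for some $Y$ and $z$.

Partition $X$ into classes of points that are mutually reachable under $S$. Let $C_1,\dots,C_k$ be the classes that cannot be reached from any other class, and put $c_i=|C_i|$. Let $Y$ be the set of remaining points and $t=|Y|$. Then $YS\subseteq Y$ and $\sum c_i=n-t$.

Choose $g_i\in C_i$. The sets $O_i=g_iS\subseteq C_i\cup Y$ cover $X$. Since $(g_if)s=(g_is)f$ for $f,s\in S$,
$$g_is\ \text{ determines the restriction of } s\text{ to }O_i. \tag{1}$$
Hence $s\mapsto(g_is)_i$ is injective, and $|S|\le\prod(c_i+t)$. For $t\le1$ this product is at most $2^{n-1}$. So $t\ge2$, and therefore
$$|O_i|\le c_i+t\le2t^{c_i-1}\qquad\text{whenever }c_i\ge2. \tag{2}$$

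Call $i$ *full* if $c_i=1$ and $O_i=\{g_i\}\cup Y$. Put $A_i=Y$ if $i$ is full, and $A_i=O_i$ otherwise. In all cases $|A_i|\le t^{c_i}$. Let $K$ be the set of elements of $S$ that fix $g_i$ for some full $i$. Then $S\setminus K$ embeds in $\prod A_i$, so
$$|S\setminus K|\le\prod|A_i|\le t^{n-t}\le\xi(n). \tag{3}$$
Thus a full index exists, and $1\in K$.

If $s,s'\in S$ fix $O_i\cap Y$ pointwise and $g_is,g_is'\in Y$, then
$$g_is=g_iss'=g_is's=g_is'. \tag{4}$$
By (1), the elements of $K$ fix $Y$ pointwise. Hence $|K|\le\prod(c_i+1)\le2^{n-t}$.

**We show that $K=\{1\}$.** Otherwise some $f\in K$ fixes $g_i$, with $i$ full, and moves some $g_j$.

Given $g_is$, there are then at most $2t^{c_j-1}$ possible values of $g_js$. For $c_j\ge2$ this is (2). For $c_j=1$ we have $y=g_jf\in Y\subseteq O_i$. Either $g_js=g_j$, or $g_js\in Y$ and so $g_js=g_jsf=ys$, which is determined by $g_is$.

It follows that $|S|\le2t^{n-t-1}+2^{n-t}$. For $t=2$ this equals $2^{n-1}$. For $t\ge3$ it is at most $\big(\tfrac23+(\tfrac23)^4\big)\xi(n)<\xi(n)$. Both contradict the size of $S$.

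**We identify $S$.** Equality now holds throughout (3). So $t^{n-t}=\xi(n)$, which forces $t\ge3$ and $n-t\ge2$. By (2), every $c_i$ equals 1, so $k\ge2$. Moreover, $S'=S\setminus\{1\}$ maps bijectively onto $\prod A_i$.

Suppose the index 1 is full, and let $j\ne1$. Given $s,s'\in S'$, some element of $S'$ agrees with $s$ at $g_1$ and with $s'$ at $g_j$. By (1), $s$ and $s'$ agree on $O_1\cap O_j=O_j\cap Y$.

If $j$ were not full, some element of $S'$ would fix $g_j$, and hence fix $O_j$ pointwise. Then every element of $S$ would fix $O_j\cap Y$ pointwise, and (4) would give $|O_j\cap Y|\le1$. But $|O_j\cap Y|=t-1\ge2$.

So every index is full. Hence all elements of $S'$ have image in $Y$ and share one restriction $\varphi$ to $Y$. Write any $y,y'\in Y$ as $g_1s$ and $g_1s'$ with $s,s'\in S'$. Then $y\varphi=g_1ss'=g_1s's=y'\varphi$. Thus $\varphi$ has a constant value $z$, and $S'=N(Y,z)$.

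Finally, partial transformations of $X$ correspond to transformations of $X\cup\{0\}$ that fix $0$. A semigroup $N(Y,z)\cup\{1\}$ on this larger set fixes $0$ exactly when $z=0$. Taking $B=Y\setminus\{0\}$ completes the proof of Theorem A. ∎

## 3. Finite depth

In this section $\mathbf V$ omits some finite group and has finite depth $d$. Put $k=d+1$ and $\ell_j=\log^{(j)}n$. Error terms depend only on $\mathbf V$.

A *flag* is a chain $X=X_0\supseteq X_1\supseteq\dots\supseteq X_d\ne\emptyset$. We write $t_i=|X_i|$ and
$$\Pi_0=t_d^{\,t_d}\prod_{i=1}^d t_i^{\,t_{i-1}-t_i}=n^n\prod_{i=1}^d(t_i/t_{i-1})^{t_{i-1}}.$$

### 3.1 The lower bound

Let $d\ge1$. We use the usual layered construction. Given a flag, consider the maps that send $X_{i-1}\setminus X_i$ into $X_i$ for $1\le i\le d$.

* Those that fix $X_d$ pointwise form a semigroup in $\mathbf K_d$.
* Those that send $X_d$ to one prescribed point of $X_d$ form a semigroup in $\mathbf N_{d+1}$.

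Both have order $\Pi_0t_d^{-t_d}$, and one of them lies in $\mathbf V$. The logarithm of this order is
$$n\log n-\sum_{i=1}^dt_{i-1}\log(t_{i-1}/t_i)-t_d\log t_d.$$

Take $t_i=\lceil t_{i-1}/\ell_{d+1-i}\rceil$. The summand with $i=1$ is at most $n\log\ell_d$. A summand with $i\ge2$ is at most $t_{i-1}\ell_{d+2-i}\sim t_{i-2}$. Also $t_d\log t_d\le t_d\ell_1\sim t_{d-1}$. Since $t_0+\dots+t_{d-1}\sim n$, the logarithm is at least $n\log(n/\ell_d)-n-o(n)$. This is the lower bound in Theorem B(2).

### 3.2 Reduction to short laws

A set $\mathcal F\subseteq T_n$, not necessarily a semigroup, *obeys a law of length $k$* if there are distinct words $u,v$ of length $k$ in two letters with $u(a,b)=v(a,b)$ for all $a,b\in\mathcal F$.

**Lemma 1.** *If $S\le T_n$ lies in $\mathbf V$, then one of the following holds.*

* **(i)** *$S$ satisfies $x^k=x^{k'}$ for some $k'>k$. It also satisfies a two-letter identity $p=q$, with $|p|=|q|\ge k$, whose sides differ in one of the first $k$ positions.*
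* **(ii)** *$d\ge2$ and $S$ obeys a law of length $k$.*
* **(iii)** *$d=1$ and $S$ is commutative.*

*Proof.* An $r$-generated semigroup satisfying all identities of $S$ is a quotient of the subsemigroup of $S^{S^r}$ generated by the $r$ projections. It therefore lies in $\mathbf V$. Since $\mathbf V$ contains neither $\mathbf K_k$ nor $\mathbf N_{k+1}$, the semigroup $S$ satisfies an identity $p=q$ that fails in $\mathbf K_k$, and an identity $u=v$ that fails in $\mathbf N_{k+1}$.

The distinct words $p,q$ have no common prefix of length $k$. Append $z^k$ to both, where $z$ is a new letter. They now differ in one of the first $k$ positions. Pass to the identity $pq=qp$. Then identify letters so that only two remain and this difference is preserved. This gives the second identity required in (i).

We may assume $|u|\le\min(k,|v|)$. After appending letters to both sides, $|u|=k$. If $|v|>k$, identifying all letters gives (i).

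Suppose $|v|=k$. If $k\ge3$, reducing to two letters gives (ii). If $k\le2$ and some letter occurs on only one side, substitute $x^2$ for it and $x$ for all other letters. This gives (i). The only remaining possibility is $xy=yx$. ∎

In case (i), each $f\in S$ permutes $Xf^k$. Define the *type* of $f$ to consist of the sets $X_i=Xf^i$ for $1\le i\le k$ and the permutation $\pi=f|_{X_k}$.

**Lemma 2.** *In case (i), the elements of any one type obey a law of length $k$. There is a constant $C=C(\mathbf V)$ such that at most $C^{|X_k|}$ permutations $\pi$ occur for each $X_k$.*

*Proof.* Let $a,b$ have the given type, and let $p',q'$ be the prefixes of $p,q$ of length $k$. Both $a$ and $b$ map $X_{i-1}$ into $X_i$, so $p'(a,b)$ and $q'(a,b)$ map $X$ into $X_k$. The identity $p=q$ becomes
$$p'(a,b)\pi^{|p|-k}=q'(a,b)\pi^{|p|-k}.$$
Cancelling gives $p'(a,b)=q'(a,b)$.

The permutations of $X_k$ induced by $S$ form a group in $\mathbf V$. Since $\mathbf V$ omits a finite group, it omits all sufficiently large alternating groups. The group bound therefore applies. ∎

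If $d=0$, then case (i) holds. A set obeying a law of length 1 has at most one element, so $|S|\le(2C)^n$. This proves Theorem B(1). From now on $d\ge1$.

### 3.3 A counting lemma

A *path* of $f$ is a sequence $x,xf,\dots,xf^d$ of $k$ distinct points. The next lemma shows that a law of length $k$ saves a factor of roughly $n$ for each path in a large disjoint family.

**Lemma 3.** *Let $\mathcal F$ obey a law of length $k$. Suppose that sets $D_x\subseteq X$ satisfy $xf\in D_x$ for all $f\in\mathcal F$ and $x\in X$, and put $\Pi=\prod_x|D_x|$. Let $0\le r\le n$, and let $Z$ be a set of points $x$ with $|D_x|\ge r$.*

*The number of $f\in\mathcal F$ with $r$ disjoint paths in $Z$ is at most*
$$(2/n)^r\binom nr^{d+3}\Pi.$$
*The same bound holds for the number with $r$ disjoint cycles in $Z$, where fixed points count as cycles.*

*Proof.* We may assume $r\ge1$. Let $P_i$ be the set of the points $xf^i$ on the $r$ paths, for $0\le i\le d$. There are at most $\binom nr^{d+1}$ choices for these disjoint sets. Fix them. We count the $f\in\mathcal F$ that map $P_{i-1}$ bijectively onto $P_i$ for $1\le i\le d$.

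Let the two sides of the law differ in position $j+1$, where $0\le j\le d$. Suppose that two such maps $a,b$ agree outside $P_j$. When a word of length $k$ in $a,b$ is applied to a point of $P_0$, only its $(j+1)$-st letter acts on a point of $P_j$. The law therefore gives $a^k=b^k$ on $P_0$. Consequently
$$a^{k-j}=b^{k-j}\quad\text{on }P_j. \tag{5}$$

If $j=d$, then (5) says that $f$ is determined by its values outside $P_d$. There are then at most $r^{-r}\Pi$ maps.

If $j<d$, choose $f$ in four steps.

1. Choose its values outside $P_j\cup P_d$, in at most $r^{-2r}\Pi$ ways.
2. Choose the fibre sizes $s_z=|\{y\in P_d:yf=z\}|$ for $z\in X$, in at most $\binom{n+r-1}r$ ways.
3. Choose $f|_{P_d}$, in at most $r!/\prod s_z!$ ways.
4. The map $g=f^{d-j}|_{P_{j+1}}$ is now known, and its fibres have sizes $s_z$. By (5), the composite of the bijection $f:P_j\to P_{j+1}$ with $g$ is determined. This leaves at most $\prod s_z!$ choices for that bijection.

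The product of these counts is at most $(2n/r^2)^r\Pi$, which also bounds $r^{-r}\Pi$. Since $(n/r)^r\le\binom nr$, we have $(2n/r^2)^r\le(2/n)^r\binom nr^2$. This proves the first assertion.

For cycles, let $R$ contain one point from each of the $r$ cycles, and let $R'=Rf$. Then $R$, $R'$ and $f|_{X\setminus R}$ determine $f$. Indeed, if $y\in R'$ and $x$ is the first point of $y,yf,yf^2,\dots$ in $R$, then $xf=y$. So there are at most $\binom nr^2r^{-r}\Pi\le n^{-r}\binom nr^3\Pi$ such maps. ∎

**Lemma 4.** *In cases (i) and (ii), the number of $f\in S$ with a given flag $(Xf^i)_{0\le i\le d}$ is at most*
$$e^{o(n)}\,\Pi_0\,e^{-\lambda t_d},$$
*uniformly over flags. Here $\lambda=\lambda(n)\sim c\log n$, with $c=1$ in case (i) and $c=1/(2k^2)$ in case (ii).*

*Proof.* Write $t=t_d$. Put $D_x=X_i$ for $x\in X_{i-1}\setminus X_i$, and $D_x=X_d$ for $x\in X_d$. Then $\prod|D_x|=\Pi_0$ and every $|D_x|\ge t$. The binomial theorem, applied to $(1+1/\log n)^n$, gives
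$$\binom nr\le e^{n/\log n}(\log n)^r. \tag{6}$$
Given $f$, choose for each $y\in X_d$ a point $x$ with $xf^d=y$, and put $W_y=\{x,xf,\dots,xf^d\}$.

*Case (i).* Fix the type of $f$. By Lemma 2 there are at most $(2C)^t$ choices, and the elements of each type obey a law of length $k$. Put $r=t-|X_k|$.

If $y\in X_d\setminus X_k$, then the point $xf^i$ of $W_y$ lies in $X_i\setminus X_{i+1}$ for each $i$. These $r$ sets $W_y$ are therefore disjoint paths in $Z=X\setminus X_k$.

Replace $D_x$ by $\{x\pi\}$ for $x\in X_k$. The product of the sizes becomes
$$\Pi_0t^{-(t-r)}\le\Pi_0n^{-(t-r)}\binom nt.$$
By Lemma 3 and (6), the total over all types is at most
$$e^{(d+4)n/\log n}\left(\frac{4C(\log n)^{d+4}}n\right)^t\Pi_0.$$

*Case (ii).* A point $w$ lies in $W_y$ only if $y\in\{w,wf,\dots,wf^d\}$. So each $W_y$ meets $W_{y'}$ for at most $k^2$ values of $y'$, including $y$. We can therefore choose at least $t/k^2$ pairwise disjoint sets $W_y$.

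Each of these is a path or contains a cycle. Hence $f$ has $r=\lceil t/(2k^2)\rceil$ disjoint paths or $r$ disjoint cycles. By Lemma 3 with $Z=X$, and by (6), the number of such $f$ is at most
$$2e^{(d+3)n/\log n}\left(\frac{2(\log n)^{d+3}}n\right)^r\Pi_0.$$

Both bounds have the required form. ∎

### 3.4 Summing over flags

Let $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$, and define
$$\psi(\lambda)=\inf_{0<\theta\le1}\big(\lambda\theta-\log\theta-H(\theta)\big).$$
We have $\lambda\theta-\log\theta\ge1+\log\lambda$, with equality at $\theta=1/\lambda$. As $\lambda\to\infty$, we have $H(\theta)=o(1)$ uniformly for $\theta\le\lambda^{-1/2}$. For larger $\theta$, the expression being minimised is at least $\sqrt\lambda-\log2$. Therefore
$$\psi(\lambda)=\log\lambda+1+o(1). \tag{7}$$
Since $\binom st\le e^{sH(t/s)}$, we also have
$$\binom st(t/s)^se^{-\lambda t}\le e^{-s\psi(\lambda)}\qquad(1\le t\le s). \tag{8}$$

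Sum the bound of Lemma 4 over all flags, and apply (8) successively for $i=d,d-1,\dots,1$. With $\psi^d$ denoting the $d$-fold iterate,
$$|S|\le e^{o(n)}n^n\sum_{t_1,\dots,t_d}e^{-\lambda t_d}\prod_{i=1}^d\binom{t_{i-1}}{t_i}\Big(\frac{t_i}{t_{i-1}}\Big)^{t_{i-1}}\le e^{o(n)}\,n^{n+d}\,e^{-n\psi^d(\lambda)}.$$
In both cases, $c=1$ or $d\ge2$. So (7) gives $\psi^{d-1}(\lambda)\sim\ell_d$, and then $e^{\psi^d(\lambda)}\sim e\ell_d$. This is the required upper bound.

In case (iii), Theorem A gives $|S|\le\xi(n)+1$. Using $t^{-t}\le n^{-t}\binom nt$ and (8), we get $\xi(n)\le n^ne^{-n\psi(\log n)}$, and (7) again gives the required bound. This proves Theorem B(2). ∎

## 4. The factorial thresholds

Fix $m\ge2$, let $n$ be large, and let $S\le T_n$. Put $\eta=n^{-1/(9m^2)}$. Implied constants depend only on $m$. We identify each map $f$ with its set of arcs $(x,xf)$.

### 4.1 A digraph whose arcs can be combined freely

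The first step is in the spirit of container and pinning arguments. For $\Gamma\subseteq X^2$, write $S[\Gamma]=\{f\in S:f\subseteq\Gamma\}$. Choose $\Gamma$ to maximise
$$|S[\Gamma]|\exp(-|\Gamma|n^{-3/2}),$$
and put $S^*=S[\Gamma]$. Comparison with $X^2$ gives
$$|S|\le e^{\sqrt n}|S^*|. \tag{9}$$

Call a sequence of $j$ arcs of $\Gamma$ *popular* if at least $(2n^2)^{-j}|S^*|$ members of $S^*$ contain all of them. The empty sequence is popular. Every popular sequence is contained in some element of $S$.

**Lemma 5.** *A popular sequence of length $j\le m$ has at most $n^{2(m-j)-1/3}$ unpopular extensions in $\Gamma^m$.*

*Proof.* Consider a popular sequence of length $i<m$, and let $\mathcal G$ be the set of members of $S^*$ containing it. Let $U\subseteq\Gamma$ be the set of arcs whose addition makes it unpopular.

Each arc of $U$ lies in fewer than $|\mathcal G|/(2n^2)$ members of $\mathcal G$. So at least half of $\mathcal G$ avoids $U$. By the choice of $\Gamma$,
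$$\tfrac12(2n^2)^{-i}|S^*|\le|S[\Gamma\setminus U]|\le\exp(-|U|n^{-3/2})\,|S^*|.$$
Hence $|U|\le mn^{3/2}\log(2n^2)$.

Classify the unpopular extensions by their first unpopular initial segment. There are then at most $m^2n^{2(m-j)-1/2}\log(2n^2)$ of them, which is less than the stated bound for large $n$. ∎

### 4.2 Most tuples of inner arcs are reversible

Given an ordered partition $\mathcal C=(C_1,\dots,C_r)$ of $X$, call an arc from $C_i$ to $C_j$ *downward*, *inner* or *upward* according as $j<i$, $j=i$ or $j>i$.

**Lemma 6.** *There is an ordered partition for which $\Gamma$ has at most $\eta n^2$ upward arcs, and the set $\Lambda$ of inner arcs of $\Gamma$ carries a circulation with weights in $[\eta,1]$.*

*Proof.* Start with one part. Suppose a part splits into nonempty sets $A,A'$ with at most $\eta|A||A'|$ arcs of $\Gamma$ from $A$ to $A'$. Replace it by $A,A'$, in that order. Repeat while possible.

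Each pair of points is separated at most once, so at most $\eta n^2$ arcs become upward. In any split $A,A'$ of a final part, more than $\eta|A||A'|$ arcs go from $A$ to $A'$, and at most $|A||A'|$ go back. Apply Hoffman's theorem to each part. ∎

Fix this partition $\mathcal C$. For $\mathbf x,\mathbf y\in X^m$, write $\mathbf x\sim\mathbf y$ if each is mapped to the other, coordinatewise, by an element of $S\cup\{1\}$. Regard $\Lambda^m$ as a digraph on $X^m$, with an arc $(\mathbf x,\mathbf y)$ when $(x_i,y_i)\in\Lambda$ for every $i$.

The next proof adapts the argument showing that dense Eulerian digraphs have large feedback arc sets [9].

**Lemma 7.** *At most $4n^{2m-1/8}$ arcs $(\mathbf x,\mathbf y)$ of $\Lambda^m$ have $\mathbf x\not\sim\mathbf y$.*

*Proof.* Put $N=n^m$. List $X^m$ in positions $1,\dots,N$ so that each $\sim$-class is an interval and no element of $S$ maps a tuple into a later class. Let $\phi(\mathbf x)$ be the mean position of the class of $\mathbf x$.

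Taking products of weights gives a circulation $W$ on $\Lambda^m$ with values in $[\eta^m,1]$. Therefore
$$\sum_{(\mathbf x,\mathbf y)\in\Lambda^m}W(\mathbf x,\mathbf y)\big(\phi(\mathbf x)-\phi(\mathbf y)\big)=0.$$

An arc along which $\phi$ rises is not realised by any element of $S$, so its sequence of coordinate arcs is unpopular. By Lemma 5 there are at most $n^{-1/3}N^2$ such arcs. The total drop of $\phi$ along falling arcs is thus at most
$$\eta^{-m}n^{-1/3}N^3\le n^{-1/4}N^3.$$
In particular, at most $n^{-1/8}N^2$ arcs have a drop exceeding $n^{-1/8}N$.

Fix $\mathbf x$. The tuples $\mathbf y$ with $0<\phi(\mathbf x)-\phi(\mathbf y)\le n^{-1/8}N$ fill consecutive classes immediately before the class of $\mathbf x$. If there are $s>0$ such tuples, the first of these classes has mean position at most $\phi(\mathbf x)-s/2$. So $s\le2n^{-1/8}N$. This accounts for at most $2n^{-1/8}N^2$ further arcs. Adding the three counts proves the lemma. ∎

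Call $(\mathbf x,\mathbf y)\in X^m\times X^m$ a *biclique* if $(x_i,y_j)\in\Lambda$ for all $i,j$. Call it *good* if the $y_j$ are distinct and $\mathbf x\sim\mathbf y'$ for every rearrangement $\mathbf y'$ of $\mathbf y$. Applying Lemma 7 to each of the $m!$ rearrangements shows that
$$\text{all but }O(n^{2m-1/8})\text{ bicliques are good.} \tag{10}$$

For a good biclique, $S$ induces every nonidentity permutation of $\{y_1,\dots,y_m\}$. Since $m\ge2$, it induces the identity as well.

We will use a standard fact, which follows from two applications of Jensen's inequality. If $E\subseteq X^2$ and $|E|=\theta n^2$, then
$$\big|\{(\mathbf x,\mathbf y)\in X^a\times X^b:(x_i,y_j)\in E\text{ for all }i,j\}\big|\ge\theta^{ab}n^{a+b}. \tag{11}$$

### 4.3 Proof of Theorems C(1) and B(3)

Suppose there is no $m$-element set on which $S$ induces every permutation. Then no biclique is good. Since $\eta^{m^2}=n^{-1/9}$, (10) and (11) give $|\Lambda|\le\eta n^2$.

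Renumber $X$ so that lower parts come first. In $\Gamma$, the point $i$ has fewer than $i$ downward out-arcs. Let $b_i$ be the number of its other out-arcs, so that $\sum b_i\le2\eta n^2$. Using $\log(1+x)\le\sqrt x$ and the Cauchy–Schwarz inequality,
$$|S^*|\le\prod_{i=1}^n(i+b_i)\le n!\exp\Big(\sum_i\sqrt{b_i/i}\Big)\le n!\exp\Big(n\sqrt{2\eta(1+\log n)}\Big).$$
Since $\sqrt\eta=n^{-1/(18m^2)}$, this and (9) prove Theorem C(1).

If $\mathbf V$ omits a finite group, it omits the symmetric group of some degree $m$. No $S\in\mathbf V$ can then induce all permutations of an $m$-element set. This gives the upper bound in Theorem B(3). The lower bound comes from the nilpotent semigroup of maps with $1f=1$ and $xf<x$ for $x>1$. ∎

### 4.4 The extremal semigroups for Theorem C(2)

For an ordered partition $\mathcal C$, let $M(\mathcal C)$ be the set of maps that have no upward arcs and whose inner arcs have distinct heads. This is a submonoid of $T_n$.

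**Lemma 8.** $\max_{\mathcal C}|M(\mathcal C)|=(\beta+o(1))^n\,n!$.

*Proof.* Consider a part of size $c$ with $s$ points in lower parts. Counting by the number $u$ of points sent downward, the number of allowed maps on this part is
$$A(s,c)=c!\sum_{u=0}^c\binom cu\frac{s^u}{u!}=c!\,[z^c](1+z)^ce^{sz}.$$
Put $R(s,c)=A(s,c)\,s!/(s+c)!$. Then $|M(\mathcal C)|=n!\prod R(s,c)$, with one factor for each part, and $R(0,c)=1$.

For $s\ge1$, define $a>0$ by $c=s(a+a^2)$. We have
$$[z^c](1+z)^ce^{sz}\le a^{-c}(1+a)^ce^{sa},\qquad\binom{s+c}c\ge\frac{(s+c)^{s+c}}{(n+1)\,s^sc^c}.$$
Substitution gives $R(s,c)\le(n+1)e^{c\,h(a)}\le(n+1)\beta^c$. Use this for the at most $\sqrt n$ parts with $c>\sqrt n$.

For the other parts, $A(s,c)\le(s+c)^c$ gives
$$R(s,c)\le\prod_{i=s+1}^{s+c}(1+\sqrt n/i).$$
Together these bounds give $|M(\mathcal C)|\le n!\,\beta^ne^{O(\sqrt n\log n)}$.

Conversely, let $a$ maximise $h$, and put $\rho=1+a+a^2$. Suppose that $s\to\infty$ and $c/s\to a+a^2$. By Stirling's formula, the term $u=\lfloor as\rfloor$ satisfies
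$$\binom cu\frac{s^u}{u!}=a^{-c}(1+a)^ce^{sa+o(s)}.$$
Hence $R(s,c)\ge\beta^ce^{o(s)}$. For fixed $J$, take the partition whose initial unions have sizes $\lfloor n\rho^{-j}\rfloor$ for $j=J,J-1,\dots,0$. It satisfies
$$|M(\mathcal C)|\ge n!\,\beta^{(1-\rho^{-J})n}e^{o(n)}.$$
Let $J\to\infty$. ∎

### 4.5 Completion of the proof of Theorem C

Suppose there is no $m$-element set on which $S$ induces every self-map. Keep the partition $\mathcal C$ from Lemma 6. Let $Q$ be the set of triples $(x,x',y)$ for which $\big((x,y),(x',y)\big)$ is a popular sequence of arcs of $\Lambda$.

**We show that $|Q|\le\eta n^3$.** Suppose otherwise. For each $x_1$, apply (11) with $(a,b)=(m-1,m)$ to the set $\{(x',y):(x_1,x',y)\in Q\}$. Sum over $x_1$ using convexity. This gives at least $n^{2m-1/9}$ pairs $(\mathbf x,\mathbf y)$ with $(x_1,x_i,y_j)\in Q$ for all $i\ge2$ and all $j$.

These pairs are bicliques. By (10), and by Lemma 5 with $j=2$, all but $O(n^{2m-1/8})$ of them are good and make the sequence
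$$(x_1,y_1),\ (x_2,y_1),\ (x_3,y_3),\ \dots,\ (x_m,y_m)$$
popular. Choose one such pair.

Then $S$ induces every permutation of $B=\{y_1,\dots,y_m\}$. Through $\mathbf y\mapsto\mathbf x\mapsto(y_1,y_1,y_3,\dots,y_m)$, it also induces a self-map of $B$ of rank $m-1$. These maps generate all self-maps of $B$, a contradiction.

**We compare $S^*$ with $M=M(\mathcal C)$.** Call an arc $(x,y)$ *heavy* if $(x,x',y)\in Q$ for more than $\sqrt\eta\,n$ values of $x'$. Let $U$ be the set of heavy or upward arcs of $\Gamma$. Then $|U|\le2\sqrt\eta\,n^2$. For $g\in M$, put
$$E(g)=U\cup\{(x',y):(x,x',y)\in Q\text{ for some non-heavy arc }(x,y)\text{ of }g\}.$$
Thus $|E(g)|\le3\sqrt\eta\,n^2$.

Call $f\in S^*$ *typical* if every ordered pair of its arcs is popular. There are at most $n^4$ unpopular pairs, and each lies in fewer than $|S^*|/(4n^4)$ members of $S^*$. So at least $\frac34|S^*|$ maps are typical.

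Given a typical $f$, delete its arcs in $U$. Then, from each set of remaining inner arcs with a common head, delete all but one. Let $D$ be the set of deleted arcs and $s=|D|$. Let $f_0$ be the remaining partial map.

The partial map $f_0$ has at least $s!$ extensions in $M$. To see this, let $s_i$ be the number of points of $C_i$ at which $f_0$ is undefined. At least $s_i$ points of $C_i$ are not heads of inner arcs of $f_0$, and the lower parts contain at least $s_1+\dots+s_{i-1}$ points. We can map the $s_i$ undefined points injectively to these targets in at least
$$\frac{(s_1+\dots+s_i)!}{(s_1+\dots+s_{i-1})!}$$
ways. The product over $i$ is $s!$.

For each such extension $g$, typicality gives $D\subseteq E(g)$. Moreover, $g$ and $D$ together determine $f$. Double counting yields
$$\tfrac34|S^*|\le|M|\sum_{s\ge0}\frac{(3\sqrt\eta\,n^2)^s}{(s!)^2}\le|M|\exp\big(2\sqrt3\,\eta^{1/4}n\big)=|M|\,e^{o(n)}.$$
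With (9) and Lemma 8, this proves Theorem C(2).

**The final assertion.** By Cayley's theorem, a proper pseudovariety omits some $T_m$. None of its members can induce all self-maps of an $m$-element set, so Theorem C(2) gives the upper bound.

For equality, write $x^\omega$ for the idempotent power of $x$. Consider the pseudovariety, usually denoted $\mathbf{ER}$, defined by
$$(x^\omega y^\omega)^\omega x^\omega=(x^\omega y^\omega)^\omega.$$
It is proper, since the two constant maps in $T_2$ violate this equation.

An idempotent of $M(\mathcal C)$ either fixes a given point or sends it to a lower part, because otherwise two of its inner arcs would share a head. So if $f,g\in M(\mathcal C)$ are idempotents, every periodic point of $fg$ is fixed by $f$. Hence $(fg)^\omega f=(fg)^\omega$. Every $M(\mathcal C)$ therefore lies in $\mathbf{ER}$, and Lemma 8 gives
$$\operatorname{ex}(n,\mathbf{ER})=(\beta+o(1))^n\,n!.\qquad∎$$

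## References

1. L. Babai, P. J. Cameron and P. P. Pálfy, On the orders of primitive groups with restricted nonabelian composition factors, *J. Algebra* 79 (1982), 161–168.
2. R. G. Biggs, S. A. Rankin and C. M. Reis, A study of graph closed subsemigroups of a full transformation semigroup, *Trans. Amer. Math. Soc.* 219 (1976), 211–223.
3. J. Brzozowski and B. Li, Syntactic complexity of $\mathcal R$- and $\mathcal J$-trivial regular languages, *Internat. J. Found. Comput. Sci.* 25 (2014).
4. J. Brzozowski and M. Szykuła, Large aperiodic semigroups, *Internat. J. Found. Comput. Sci.* 26 (2015); arXiv:1401.0157.
5. A. J. Cain, A. Malheiro and T. Paulista, Commutative nilpotent transformation semigroups, *Semigroup Forum* 109 (2024), 60–75.
6. P. J. Cameron, J. East, D. FitzGerald, J. D. Mitchell, L. Pebody and T. Quinn-Gregson, Minimum degrees of finite rectangular bands, null semigroups, and variants of full transformation semigroups, *Combinatorial Theory* 3(3) (2023).
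7. R. Gray and J. D. Mitchell, Largest subsemigroups of the full transformation monoid, *Discrete Math.* 308 (2008), 4801–4810.
8. A. J. Hoffman, Some recent applications of the theory of linear inequalities to extremal combinatorial analysis, *Proc. Sympos. Appl. Math.* 10 (1960), 113–127.
9. H. Huang, J. Ma, A. Shapira, B. Sudakov and R. Yuster, Large feedback arc sets, high minimum degree subgraphs, and long cycles in Eulerian digraphs, *Combin. Probab. Comput.* 22 (2013), 859–873.
10. Sz. Iván and J. Nagy-György, On nonpermutational transformation semigroups with an application to syntactic complexity, arXiv:1402.7289.
11. A. Maróti, On the orders of primitive groups, *J. Algebra* 258 (2002), 631–640.
12. T. Paulista, Characterizing the largest commutative (full and partial) transformation semigroups of certain types, arXiv:2511.09495.
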